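\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sym}{\mathfrak{sym}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dds}{\partial_s|_{0}\,}

\begin{document}

\title[The Van Est map on equivariant forms]{The Van Est map on Getzler's equivariant forms and group actions on dg-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a smooth action of a Lie group $G$ on a manifold $M$. Uribe's description of its lifts to $\real[n]$-bundles over $T[1]M$ rests on one theorem: differentiation at the identity maps Getzler's algebra of equivariant forms to the BRST algebra, as a map of differential graded algebras, and it extends the classical Van Est map. We give a short proof. Once the terms of Getzler's differential are grouped by the argument on which they act, they match the terms of the Leibniz rule in the BRST algebra one by one. The proof uses only calculus on $G$ and quotes no property of Van Est maps.
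\end{abstract}

\maketitle

\section{Introduction}

An $\real[n]$-bundle over $T[1]M$ is a dg-manifold obtained by adjoining to the De Rham algebra of $M$ a variable $t$ of degree $n$, whose differential is a closed $(n+1)$-form $H$. For $n=2$ these bundles describe split Exact Courant algebroids. When a Lie group $G$ acts on $M$, the problem of lifting the action to the bundle has a global version, expressed by smooth cochains on $G$, and an infinitesimal version, expressed by the BRST algebra of Kalkman \cite{Kalkman}.

Uribe \cite[Thm.~2.18]{Uribe} showed that Getzler's model for equivariant cohomology \cite{Getzler} governs both versions: it sits in a commutative square of differential graded algebras whose horizontal arrows are given by differentiation. His proof quotes a result of Arias Abad and Sch\"atz \cite[Prop.~3.6]{AS} to obtain multiplicativity and to transport Getzler's differential to the BRST algebra. It then identifies the transported differential on generators.

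Differentiation of cochains goes back to Van Est \cite{VanEst}, and was extended to Lie groupoids by Weinstein and Xu \cite{WX} and studied further by Crainic \cite{Crainic}. Several authors \cite{Mehta, AC, LM, CdH} have constructed multiplicative Van Est maps from simplicial differential forms to Weil algebras, by means of supergeometry, representations up to homotopy, the perturbation lemma, or quotients by ideals of higher order vanishing.

None of this theory is needed for Uribe's theorem. Write the Van Est map as a single unsymmetrized expression
$$Ru=\theta^{a_1}\cdots\theta^{a_k}\,u_{a_1\dots a_k},$$
where $u_{a_1\dots a_k}$ is the mixed derivative of the cochain $u$ at the identity. The Leibniz rule produces one term for each factor, and the structure equation
$$-\delta\theta^a=\tfrac12f^a_{bc}\theta^b\theta^c+\Omega^a$$
splits the $i$-th term in two. The first half comes from multiplying two group elements in the $i$-th argument of $u$. The second half comes from Getzler's contraction in the same argument. The last factor accounts for the action on the coefficients and for the Cartan differential.

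In section \ref{section van est} we define the algebras and carry out this computation; the result is Theorem \ref{main theorem}. In section \ref{section actions} we deduce the statements on $\real[n]$-bundles for which the theorem was designed, and we compare our conventions and our argument with those in the literature.

\section{The Van Est map on equivariant differential forms}\label{section van est}

In this section we will first recall the two algebras that are to be compared, and then prove the theorem. The Lie group $G$ is not assumed to be compact or connected.

\subsection{The differential graded algebras}

Let $G$ act on $M$ from the left. The letters $a,b,c,a_i$ run over a basis of its Lie algebra $\g$, repeated indices are summed, and $[b,c]=f^a_{bc}a$. We write $\LL_a$ and $\iota_a$ for the Lie derivative and the contraction along the vector field $X_a(x)=\dds e^{-sa}x$. With this sign $a\mapsto X_a$ preserves brackets.

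The coefficients will be the graded algebra
$$V:=\Omega^\bullet M\otimes S\g^*$$
of polynomial maps $X\mapsto v(X)$ from $\g$ to $\Omega^\bullet M$, where the coordinate functions $\Omega^a$ of $\g$ have degree $2$. It carries the Cartan operator and a right action of $G$,
$$D:=d+\Omega^a\iota_a,\qquad v^g(X):=g^*v(\Ad_gX).$$

\subsubsection{The BRST algebra}

Let $\theta^a$ be the generators of $\Lambda\g^*$, of degree $1$, dual to the basis.

\begin{definition}
The BRST algebra $C^*(\g[1]\to\g,\Omega^\bullet M)$ is $\Lambda\g^*\otimes V$ with the differential $\delta$ given, for $\omega\in\Omega^\bullet M$, by
\begin{align}
\delta\theta^a&=-\Omega^a-\tfrac12f^a_{bc}\theta^b\theta^c,\label{structure}\\
\delta\Omega^a&=f^a_{bc}\Omega^b\theta^c,\nonumber\\
\delta\omega&=d\omega+\Omega^a\iota_a\omega+\theta^a\LL_a\omega.\nonumber
\end{align}
Setting $\Omega^a=0$ gives the Chevalley-Eilenberg algebra $C^*(\g,\Omega^\bullet M)=\Lambda\g^*\otimes\Omega^\bullet M$.
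\end{definition}

The last two formulas can be written as one:
\begin{equation}\label{delta on V}
\delta v=Dv-\theta^b\,\dds v^{e^{sb}}\qquad(v\in V).
\end{equation}
Indeed, both sides are derivations in $v$, and they agree on forms and on the $\Omega^a$.

\subsubsection{Getzler's model}

A $k$-cochain is a smooth map $u:G^k\to V$ with values of bounded degree, where smooth means jointly smooth on $G^k\times M$. We write its values as $u(g_1,\dots,g_k|X)$. It is \emph{normalized} if it vanishes whenever some $g_i$ is the identity $e$. For $1\le i\le k$ put
\begin{align*}
(\sigma_0u)(g_1,\dots,g_{k+1})&=u(g_2,\dots,g_{k+1}),\\
(\sigma_iu)(g_1,\dots,g_{k+1})&=u(g_1,\dots,g_ig_{i+1},\dots,g_{k+1}),\\
(\sigma_{k+1}u)(g_1,\dots,g_{k+1})&=u(g_1,\dots,g_k)^{g_{k+1}},\\
(\tau_iu)(g_1,\dots,g_{k-1}|X)&=\dds u(g_1,\dots,g_{i-1},e^{sY_i},g_i,\dots,g_{k-1}|X),
\end{align*}
where $Y_i=\Ad_{g_i\cdots g_{k-1}}X$.

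\begin{definition}
Getzler's algebra $C^*(G,V)$ consists of the normalized cochains, a $k$-cochain with values of degree $q$ having total degree $k+q$. On $k$-cochains its differential is
$$d_G=(-1)^kD+\bar d+\bar\iota,\qquad
\bar d=\sum_{i=0}^{k+1}(-1)^i\sigma_i,\qquad
\bar\iota=\sum_{i=1}^{k}(-1)^i\tau_i.$$
The product of a $k$-cochain $u$ with values of degree $q$ and an $l$-cochain $w$ is
$$(u\cup w)(g_1,\dots,g_{k+l})=(-1)^{ql}\,u(g_1,\dots,g_k)^{g_{k+1}\cdots g_{k+l}}\;w(g_{k+1},\dots,g_{k+l}).$$
The algebra $C^*(G,\Omega^\bullet M)$ consists of the normalized cochains with values in $\Omega^\bullet M$, with the same product and the differential $(-1)^kd+\bar d$.
\end{definition}

Getzler \cite{Getzler} proved that $C^*(G,V)$ is a differential graded algebra with cohomology $H^*(M\times_GEG;\real)$; see also \cite[\S2.5]{KT}. The computations below use only the formulas just given. Their translation into the conventions of \cite{Uribe} is in section \ref{conventions}.

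\subsection{The Van Est map}

\begin{definition}
For any $k$-cochain $u$, normalized or not, put
\begin{align*}
u_{a_1\dots a_k}&:=\partial_{s_1}\cdots\partial_{s_k}|_{0}\;u(e^{s_1a_1},\dots,e^{s_ka_k})\in V,\\
Ru&:=\theta^{a_1}\cdots\theta^{a_k}\,u_{a_1\dots a_k}\in\Lambda^k\g^*\otimes V.
\end{align*}
\end{definition}

Since the $\theta^a$ anticommute, $Ru$ is the usual alternating sum of mixed derivatives. The following lemma will let us ignore the group elements that twist $\tau_i$ and the cup product.

\begin{lemma}\label{twists}
Let $F(g;h)$ be a smooth $V$-valued function of $g,h\in G^k$ that vanishes whenever some $g_i$ is $e$. Then $g\mapsto F(g;g)$ and $g\mapsto F(g;e,\dots,e)$ have the same image under $R$.
\end{lemma}

\begin{proof}
Expand the mixed derivative of $F(g;g)$ by the chain rule. Each $\partial_{s_i}$ falls either on $g_i$ or on $h_i$. If it falls on $h_i$, then $g_i$ stays equal to $e$ and the term is zero.
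\end{proof}

\begin{theorem}[Uribe]\label{main theorem}
The square
\begin{equation}\label{square}
\vcenter{\xymatrix{
C^*(G,\Omega^\bullet M\otimes S\g^*)\ar[r]^-R\ar[d]&C^*(\g[1]\to\g,\Omega^\bullet M)\ar[d]\\
C^*(G,\Omega^\bullet M)\ar[r]^-R&C^*(\g,\Omega^\bullet M),}}
\end{equation}
whose vertical arrows set $\Omega^a=0$, is a commutative diagram of differential graded algebras. All four arrows are surjective.
\end{theorem}

\begin{proof}
\emph{Products.} By Lemma \ref{twists}, the exponent $g_{k+1}\cdots g_{k+l}$ in $u\cup w$ may be replaced by $e$ before applying $R$. Hence
$$R(u\cup w)=(-1)^{ql}\,\theta^{a_1}\cdots\theta^{a_k}\theta^{b_1}\cdots\theta^{b_l}\,u_{a_1\dots a_k}w_{b_1\dots b_l}=Ru\,Rw.$$

\emph{Differentials.} For a normalized $k$-cochain $u$, group the terms of $d_Gu$ as
\begin{equation}\label{grouping}
d_Gu=\sigma_0u+\sum_{i=1}^k(-1)^i(\sigma_iu+\tau_iu)+(-1)^k(Du-\sigma_{k+1}u).
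\end{equation}
We have $R(\sigma_0u)=0$, because $\sigma_0u$ does not depend on $g_1$. For the other terms we claim that
\begin{align}
R(\sigma_iu)&=\theta^{a_1}\cdots\theta^{a_{i-1}}\big(\tfrac12f^{a_i}_{bc}\theta^b\theta^c\big)\theta^{a_{i+1}}\cdots\theta^{a_k}\,u_{a_1\dots a_k},\label{face}\\
R(\tau_iu)&=\theta^{a_1}\cdots\theta^{a_{i-1}}\,\Omega^{a_i}\,\theta^{a_{i+1}}\cdots\theta^{a_k}\,u_{a_1\dots a_k},\label{contraction}\\
R(Du-\sigma_{k+1}u)&=\theta^{a_1}\cdots\theta^{a_k}\,\delta u_{a_1\dots a_k}.\label{last}
\end{align}
Let $\phi$ denote $u$ as a function of its $i$-th argument, and let $\g$ act on $\phi$ by left invariant vector fields. Then
$$\theta^b\theta^c\,\partial_r\partial_s|_0\,\phi(e^{rb}e^{sc})=\theta^b\theta^c\,(bc\,\phi)(e)=\tfrac12f^a_{bc}\theta^b\theta^c\,(a\phi)(e),$$
and differentiating in the other arguments gives \eqref{face}. In $\tau_iu$, Lemma \ref{twists} lets us replace $Y_i=\Ad_{g_i\cdots g_{k-1}}X$ by $X$. Then $\dds\phi(e^{sX})=\Omega^a(X)\,(a\phi)(e)$ gives \eqref{contraction}. Finally, \eqref{last} is \eqref{delta on V} for $v=u_{a_1\dots a_k}$.

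By \eqref{structure}, the sum of \eqref{face} and \eqref{contraction} has $-\delta\theta^{a_i}$ in the $i$-th place. So applying $R$ to \eqref{grouping} gives
\begin{align*}
R(d_Gu)={}&\sum_{i=1}^k(-1)^{i-1}\theta^{a_1}\cdots(\delta\theta^{a_i})\cdots\theta^{a_k}\,u_{a_1\dots a_k}\\
&+(-1)^k\theta^{a_1}\cdots\theta^{a_k}\,\delta u_{a_1\dots a_k},
\end{align*}
which is the Leibniz rule for $\delta(Ru)$.

\emph{The square.} The left arrow is evaluation at $X=0$. It turns $v^g$ into $g^*v(0)$ and $D$ into $d$, and it kills $\tau_iu$, so it is a map of differential graded algebras. The right arrow is one by definition. Both are onto, and the square commutes because evaluation at $X=0$ commutes with derivatives along $G$. Thus the lower arrow is a quotient of the upper one, and it also preserves products and differentials.

The map $R$ is the identity on $0$-cochains. It sends a real function on $G$ that vanishes at $e$, and has differential $\theta^a$ there, to $\theta^a$. Its image therefore contains generators of the target, and the horizontal arrows are onto.
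\end{proof}

\begin{rem}
One may enlarge the lower left corner to all smooth cochains. The computation of the differentials used normalization only for $\tau_i$, so the same computation at $X=0$ shows that \eqref{square} is still a commutative square of complexes. For products normalization is necessary. If $\mathbf 1$ is the constant $1$-cochain and $\varphi\in C^\infty(M)$, then $R\mathbf 1=0$ but $R(\varphi\cup\mathbf 1)=-\theta^a\LL_a\varphi$.
\end{rem}

\section{Group actions on $\real[n]$-bundles over $T[1]M$}\label{section actions}

In this section we will recover the application of Theorem \ref{main theorem} made in \cite{Uribe}, and then relate our treatment to earlier ones.

\subsection{Global and infinitesimal lifts}

Let $n\ge1$, let $H$ be a closed $(n+1)$-form, and let $P=T[1]M\oplus\real[n]$ with $Q=d+H\partial_t$. Its differential graded Lie algebra of symmetries $\sym^*(P,Q)$ consists of the vector fields $\LL_Y+B\partial_t$ of degree $0$ that commute with $Q$, the vector fields $\iota_Y+\beta\partial_t$ of degree $-1$, and the vector fields $\eta\partial_t$ of lower degree. Here $Y$ is a vector field and $B,\beta,\eta$ are forms on $M$. The differential is $[Q,\_\,]$.

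Let $W=\Lambda\g^*\otimes S\g^*$ be the Weil algebra, with the restriction $\delta_W$ of $\delta$. An $L_\infty$ map $(\g[1]\to\g)\to\sym^*(P,Q)$ is a degree $1$ element $\alpha\in W^{>0}\otimes\sym^*(P,Q)$ that satisfies the Maurer-Cartan equation $(\delta_W+Q+\alpha)^2=0$. It lifts the action on $T[1]M$ if
\begin{equation}\label{alpha}
\alpha=\theta^a\LL_a+\Omega^a\iota_a+\xi\partial_t\qquad\text{with }\xi\in W^{>0}\otimes\Omega^\bullet M.
\end{equation}

Each corner of \eqref{square} maps to $\Omega^\bullet M$, by going to the lower right corner and setting $\theta^a=0$. We call a cocycle a \emph{lift} of $H$ if it maps to $H$.

\begin{definition}[{\cite[Def.~2.19]{Uribe}}]
An action of $T[1]G$ on $(P,Q)$ is a lift of $H$ to a cocycle of $C^*(G,V)$.
\end{definition}

\begin{cor}
\leavevmode
\begin{enumerate}
\item The $L_\infty$ maps of the form \eqref{alpha} correspond bijectively to the lifts of $H$ to the BRST algebra.
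\item An action determines compatible lifts of $H$ in the other three corners of \eqref{square}, and hence such an $L_\infty$ map.
\item An action exists if and only if $[H]$ lies in the image of
$$H^{n+1}(M\times_GEG;\real)\cong H^{n+1}(C^*(G,V))\longrightarrow H^{n+1}(M).$$
\end{enumerate}
\end{cor}

\begin{proof}
For $\alpha$ as in \eqref{alpha} we have $\delta_W+Q+\alpha=\delta+(H+\xi)\partial_t$, whose square is $\delta(H+\xi)\,\partial_t$. The component of this square in $W^1$ vanishes exactly when the degree $0$ vector fields in $\alpha$ commute with $Q$. So $\alpha$ is an $L_\infty$ map if and only if $H+\xi$ is a cocycle, which proves (1). Part (2) follows from Theorem \ref{main theorem}.

In (3) the isomorphism is Getzler's, and the condition is clearly necessary. Conversely, if a cocycle $u$ maps to $H+dB$, regard $B$ as a $0$-cochain. Then $u-d_GB$ is a lift of $H$.
\end{proof}

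\subsection{Comparison with the literature}

\subsubsection{Conventions}\label{conventions}

Our BRST algebra is that of \cite{Uribe}, signs included. The Van Est map there is displayed with a factor $(-1)^{kq}$. This is the Koszul sign for exchanging the $\theta$'s with the coefficient, and it is absent when the $\theta$'s stand on the left.

In \cite{Uribe} the group acts on $V$ from the left, by $gv=v^{g^{-1}}$. We have passed to the variables $g_i^{-1}$. This turns $gv$ into $v^g$, replaces $e^{-sa}$ by $e^{sa}$ in the Van Est map, and reverses the sign of $\bar\iota$. The products of group elements in $\sigma_i$, $Y_i$ and $\cup$ are kept as printed there. This corrects a mismatch of sides: with a left action, the printed coboundary would give $(\bar d^{\,2}v)(g_0,g_1)=g_0g_1v-g_1g_0v$.

The reader can confirm that our formulas define a differential graded algebra as follows. The operator $D$ commutes with all $\sigma_j$ and $\tau_i$, and $\bar d^{\,2}=0$ since $v^g$ is a right action. From $e^{sY_i}g_i=g_ie^{sY_{i+1}}$, $\Ad_{e^{sX}}X=X$ and Cartan's formula we obtain, on $k$-cochains,
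\begin{gather*}
\tau_i\tau_j=\tau_{j-1}\tau_i\ \ (i<j),\qquad
\tau_i\sigma_j=\sigma_j\tau_{i-1}\ \ (j<i-1),\qquad
\tau_i\sigma_j=\sigma_{j-1}\tau_i\ \ (j>i),\\
\tau_1\sigma_0=0,\qquad
\tau_i\sigma_i=\tau_{i+1}\sigma_i\ \ (1\le i\le k),\qquad
\tau_{k+1}\sigma_{k+1}=-D^2.
\end{gather*}
Hence $\bar\iota^{\,2}=0$ and $\bar d\bar\iota+\bar\iota\bar d=-D^2$, so $d_G^2=0$. The operators $\bar d$ and $(-1)^kD$ are derivations of the cup product as usual. So is $\bar\iota$ on normalized cochains, since a term in which $\partial_s$ falls on the exponent of $u$ contains $w$ with an argument equal to $e$.

\subsubsection{Other proofs}

The result quoted in \cite{Uribe} states that differentiation is a map of differential graded algebras from the normalized real valued cochains of a Lie groupoid, with the simplicial coboundary, to the cochains of its Lie algebroid \cite[Prop.~3.6]{AS}. It is proved, following \cite{Crainic}, by two lemmas on iterated differentiation operators and a resummation over permutations. It does not involve $\bar\iota$. To compare differentials on generators one must therefore also know that $\bar\iota$ preserves the kernel of $R$. Our proof has no reduction to generators, and \eqref{contraction} treats $\bar\iota$ in all degrees at once.

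The individual ingredients are classical. Identity \eqref{face} expresses the bracket as a commutator, as does \cite[Lemma~3.5(f)]{AS}; see also \cite[App.~B]{Neeb} for the Van Est map with coefficients in a module. The use of normalization to discard terms, as in Lemma \ref{twists}, appears in \cite[\S3]{AS} and underlies the differentiating ideal of \cite{CdH}. Obtaining a chain map from the powers of an element that satisfies a structure equation is the mechanism of Brown's twisting cochains \cite{Brown}. What we add is the grouping \eqref{grouping}, which makes this one computation cover the whole of Getzler's differential, with $\bar\iota$ supplying the curvature term.

\end{document}
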